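\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newcommand{\bG}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ds}{\mathcal D^{s,p}(\bG)}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title[Exact asymptotics and failure of decay]{Exact asymptotics and failure of decay for nonlocal equations with critical exponent in homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garofalo, Loiudice and Vassilev proved that nonnegative finite energy subsolutions of $\cL_su=u^{\frac{Q+2s}{Q-2s}}$ in a homogeneous group are $O(|g|^{2s-Q})$. For all $1<p<Q/s$ and measurable kernels, we give a necessary and sufficient condition for optimal decay, and we find the exact asymptotics of solutions of any sign. We then show that some condition is needed even for positive solutions of the original equation: for every $s\in(0,1)$ there is a homogeneous group in which it has a bounded positive solution that does not tend to zero.
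\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a homogeneous group in the sense of \cite{FS}, with identity $e$, dilations $\delta_\la$ and homogeneous dimension $Q$. Let $|\cdot|$ be a symmetric homogeneous norm satisfying the triangle inequality. For $0<s<1$, the nonlocal Yamabe type equation is
\begin{equation}\label{yam}
\cL_su=u^{\frac{Q+2s}{Q-2s}},\qquad \cL_su(g)=\mathrm{p.v.}\int_\bG\frac{u(g)-u(h)}{|g^{-1}h|^{Q+2s}}\,dh.
\end{equation}
In a group of Heisenberg type with the Kor\'anyi gauge, $\cL_s$ is a multiple of the conformal fractional sub-Laplacian, and its fundamental solution is a multiple of $|g|^{2s-Q}$, see \cite{RT,GT}. Garofalo, Loiudice and Vassilev \cite[Theorem 1.2]{GLV} proved that, in any homogeneous group, a nonnegative subsolution of \eqref{yam} with finite energy satisfies $|\cdot|^{Q-2s}u\in L^\infty(\bG)$.

This leaves three questions. Is there such a theorem for operators of $p$-Laplacian type? What is the exact behaviour of a solution at infinity? Does \emph{every} positive solution decay in this way? The last answer is yes for the fractional Laplacian in $\R^n$ \cite{CLO}, and for the local equation in the Heisenberg group \cite{CLMR,Li}. We answer all three questions in the class of homogeneous groups, the last one in the negative.

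Let $1<p<Q/s$, and let $K$ be a symmetric measurable kernel with
\begin{equation}\label{ker}
C_0^{-1}\le |g^{-1}h|^{Q+sp}K(g,h)\le C_0.
\end{equation}
We write $J(t)=|t|^{p-2}t$, $Du(g,h)=u(g)-u(h)$, $d\mu=\frac12K\,dg\,dh$, and
\[
\cE(u,\phi)=\iint J(Du)D\phi\,d\mu,\qquad \cE(u)=\cE(u,u),\qquad q=\frac{Qp}{Q-sp},\qquad \gamma=\frac{Q-sp}{p-1}.
\]
The finite energy space is $\Ds=\{u\in L^q(\bG):\cE(u)<\infty\}$. For open $\Omega\subset\bG$, let $\cW(\Omega)$ consist of the functions on $\bG$ which lie in $W^{s,p}_{loc}(\Omega)$ and satisfy $\int_\bG|u|^{p-1}(1+|g|)^{-Q-sp}dg<\infty$. For such $u$, the inequality $\cL u\le f$ in $\Omega$ means that $\cE(u,\phi)\le\int f\phi$ for all $0\le\phi\in C_0^\infty(\Omega)$. Supersolutions and solutions are defined likewise. When $p=2$ and $K=|g^{-1}h|^{-Q-2s}$ we have $\cL=\cL_s$.

Our first result characterises the subsolutions with optimal decay.

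\begin{thrm}\label{T1}
Let $0\le u\in\cW(\bG)$ satisfy $\cL u\le u^{q-1}$ in $\bG$. The following are equivalent.
\begin{itemize}
\item[(i)] There are $\theta<1$ and $R_0>0$ such that
\begin{equation}\label{form}
\int_\bG|u|^{q-p}|\phi|^p\le\theta\,\cE(\phi)\qquad\text{for all }\phi\in C_0^\infty(\{|g|>R_0\}).
\end{equation}
\item[(ii)] $u\in\Ds$.
\item[(iii)] $(1+|\cdot|)^\gamma u\in L^\infty(\bG)$.
\end{itemize}
\end{thrm}

The theorem of \cite{GLV} is the implication (ii)$\Rightarrow$(iii) for $\cL_s$. For $p=2$, stability outside a compact set is the case $\theta=1/(q-1)$ of \eqref{form}.

The second result gives the leading term at infinity. Let $\Psi\in\Ds$ be the solution of $\cL\Psi=\mathbf 1_{B_1}/|B_1|$, where $B_1=\{|g|<1\}$.

\begin{thrm}\label{T2}
The function $\Psi$ is comparable to $(1+|g|)^{-\gamma}$. Let $u\in\cW(\bG)$ be a solution, of any sign, of $\cL u=|u|^{q-2}u$ which satisfies \eqref{form} with $\theta<1$. Then $u$ is continuous and
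\begin{equation}\label{limit}
\lim_{|g|\to\infty}\frac{u(g)}{\Psi(g)}=J^{-1}\Big(\int_\bG|u|^{q-2}u\Big).
\end{equation}
Suppose also that $K(\delta_\la g,\delta_\la h)=\la^{-Q-sp}K(g,h)$. Then there is exactly one $\Gamma\in\cW(\bG\setminus\{e\})$, continuous off $e$ and homogeneous of degree $-\gamma$, such that $\cE(\Gamma,\phi)=\phi(e)$ for all compactly supported Lipschitz $\phi$ which are constant near $e$. It is positive, and \eqref{limit} holds with $\Gamma$ in place of $\Psi$.
\end{thrm}

In particular, the rate $\gamma$ is attained by every positive finite energy solution. The third result shows that a hypothesis at infinity cannot be dispensed with.

\begin{thrm}\label{T3}
For every $s\in(0,1)$ there is a homogeneous group of step three, with a symmetric homogeneous norm which is smooth off $e$ and satisfies the triangle inequality, in which \eqref{yam} has a bounded, continuous, positive weak solution $u$ that is constant on an unbounded subgroup. Thus $u$ does not tend to zero at infinity and has infinite energy. It satisfies \eqref{form} with $\theta=1$.
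\end{thrm}

Hence the range $\theta<1$ in Theorems \ref{T1} and \ref{T2} is optimal, even for positive solutions in the setting of \cite{GLV}. Our groups have large dimension. They are not of Heisenberg type, so Theorem \ref{T3} does not decide the classification problem for those groups raised in \cite{GLV}.

We turn to related work. For the fractional $p$-Laplacian in $\R^n$, Brasco, Mosconi and Squassina \cite{BMS} showed that $|x|^\gamma u$ has a limit when $u$ is a Sobolev extremal. Li, Shen and Wang \cite{LSW1,LSW2} obtained two-sided bounds and exact asymptotics for positive finite energy solutions in $\R^n$, in the presence of a Hardy potential. These papers rely on explicit power solutions, which are not available here. For the local $p$-sub-Laplacian in Carnot groups, the sharp rate is due to Loiudice \cite{Lo}, and the uniqueness and homogeneity of the fundamental solution to Garofalo \cite{Ga}. As in \cite{Ga}, our proof of Theorem \ref{T2} rests on the finiteness of a scale invariant monotonicity integral. For isolated singularities of nonlocal equations see \cite{KL}. The implication (i)$\Rightarrow$(ii) extends an estimate of D\'avila, Dupaigne and Wei \cite{DDW} for the fractional Laplacian. In proving (ii)$\Rightarrow$(iii) we follow the plan of \cite{GLV}, which combines a local bound with a Lorentz space estimate as in \cite{BMS}.

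The solution in Theorem \ref{T3} is invariant under a subgroup $H$ which the dilations do not preserve. On $H\backslash\bG$ the equation is subcritical. We show that the best Sobolev quotient available at a given scale nevertheless increases between two suitable scales, and this barrier traps a minimiser.

Section \ref{S2} contains the local estimates. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}.

\section{Homogeneous groups and fractional operators}\label{S2}

\subsection{The functional setting}
The ball $B_R(g)=\{h:|g^{-1}h|<R\}$ has Haar measure $|B_1|R^Q$. Left translations and dilations preserve the class \eqref{ker}. We put $\kappa=Q-Q/q$ and define the tail
\[
T(w;g,R)=R^{sp}\int_{\bG\setminus B_R(g)}\frac{|w(h)|^{p-1}}{|g^{-1}h|^{Q+sp}}\,dh.
\]
The centre is omitted when it is clear. We recall a well-known proof of the Sobolev inequality
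\begin{equation}\label{sob}
\|w\|_q^p\le C\,\cE(w),\qquad w\in\Ds.
\end{equation}
Averaging over $B_r(g)$ gives $|w(g)|\le Cr^s(\int|Dw|^pK\,dh)^{1/p}+Cr^{-Q/q}\|w\|_q$. One optimises in $r$, raises to the power $q$ and integrates. By truncation, cutoff and left convolution, $C_0^\infty(\bG)$ is dense in $\Ds$, and compactly supported functions of finite energy are admissible test functions.

\subsection{Caccioppoli inequality}
The next three lemmas adapt the nonlocal De Giorgi method of \cite{CCV,DKP,Co}. In them all balls are concentric, $w\in\cW(\Omega)$ and $\overline{B_R}\subset\Omega$.

\begin{lemma}\label{cacc}
Let $0<r<R$. Let $0\le\eta\le1$ be $\frac2{R-r}$-Lipschitz, equal to $1$ on $B_r$ and to $0$ outside $B_{(r+R)/2}$. For $0<\ve<1$,
\[
(1-\ve)\cE(\eta w_+)+\frac{c\,\ve}{R^{Q+sp}}\int_{B_r}w_+\int_{B_R}w_-^{p-1}
\le\cE(w,\eta^pw_+)+\frac{C_\ve R^Q}{(R-r)^{Q+sp}}\int_{B_R}\big(w_+^p+T(w_+;R)w_+\big).
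\]
\end{lemma}

\begin{proof}
We bound $F=J(Dw)D(\eta^pw_+)-(1-\ve)|D(\eta w_+)|^p$ from below. If $w(g)>0\ge w(h)$, then $F\ge\ve\,\eta(g)^pw_+(g)w_-(h)^{p-1}$. If both values are nonpositive, $F=0$. By symmetry it remains to treat $w(g),w(h)>0$ with $\eta(g)\ge\eta(h)$ and $\eta(g)>0$. We have
\[
D(\eta^pw)=\eta(g)^pDw+w(h)D(\eta^p),\quad 0\le D(\eta^p)\le p\,\eta(g)^{p-1}D\eta,\quad |D(\eta w)|\le\eta(g)|Dw|+w(h)D\eta.
\]
Young's inequality gives $F\ge-C_\ve w(h)^p|D\eta|^p$. We use this when $h\in B_R$, together with $\int|D\eta|^pK\,dg\le C(R-r)^{-sp}$. When $h\notin B_R$ we use $F\ge-w(g)^p-w(g)w(h)^{p-1}$, and the fact that $|g^{-1}h|$ is at least $\frac{R-r}{2R}$ times the distance from $h$ to the centre.
\end{proof}

\subsection{Local bounds}

\begin{lemma}\label{DG}
For each $A\ge1$ there is $\ve_*>0$ with the following property. Let $l>0$, $\fint_{B_R}w_+^p\le\ve_*l^p$ and $T(w_+;R/2)\le Al^{p-1}$. Suppose that in $B_R$ either
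\begin{itemize}
\item[(a)] $\cL w\le l^{p-1}R^{-sp}$, or
\item[(b)] $\cL w\le w_+^{q-1}$, with $l\le R^{-Q/q}$ and $\int_{B_R}w_+^q\le\ve_*$.
\end{itemize}
Then $w\le l$ in $B_{R/2}$.
\end{lemma}

\begin{proof}
Rescale to $R=l=1$. In case (b) the inequality becomes $\cL w\le c\,w_+^{q-1}$, with $c\le1$ and $c\|w_+\|_{L^q(B_1)}^{q-p}\le\ve_*^{sp/Q}$. Let $w_j=(w-1+2^{-j})_+$, $r_j=(1+2^{-j})/2$ and $Y_j=\int_{B_{r_j}}w_j^p$. Apply Lemma \ref{cacc} to $w-1+2^{-j-1}$ with radii $r_{j+1},r_j$. In case (b) we have $w_+^{q-1}w_{j+1}\le C(w_{j+1}^q+w_{j+1})$, and the term $c\int\eta^pw_{j+1}^q\le C\ve_*^{sp/Q}\cE(\eta w_{j+1})$ is absorbed. Since $w_j\ge2^{-j-1}$ where $w_{j+1}>0$, in both cases $\cE(\eta w_{j+1})\le C^{j+1}Y_j$. H\"older's inequality and \eqref{sob} yield $Y_{j+1}\le C^{j+1}Y_j^{1+sp/Q}$. Thus $Y_j\to0$ if $\ve_*$ is small.
\end{proof}

Suppose that $0\le u\in\cW(\bG)$ and $\cL u\le u^{q-1}$. It follows that
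\begin{equation}\label{sup}
\sup_{B_{R/2}(g)}u\le C\Big(\fint_{B_R(g)}u^p\Big)^{1/p}+C\,T(u;g,R/2)^{\frac1{p-1}},
\end{equation}
provided that
\[
\Sigma(g,R)=\sum_{j\ge0}2^{-j\kappa}\|u\|^{p-1}_{L^q(B_{2^jR}(g))}
\]
is below a structural constant. Indeed, by H\"older's inequality the right-hand side of \eqref{sup} is at most $CR^{-Q/q}\Sigma^{1/(p-1)}$, so it can be taken as $l$ in (b).

\begin{lemma}\label{growth}
For each $\sigma>0$ there is $\nu\in(0,\frac14)$ with the following property. Suppose that $w\ge0$ and $\cL w\ge-(\nu l)^{p-1}R^{-sp}$ in $B_R$, that $T(w_-;R)\le(\nu l)^{p-1}$, and that $|B_R\cap\{w\ge l\}|\ge\sigma|B_R|$. Then $w\ge\nu l$ in $B_{R/4}$.
\end{lemma}

\begin{proof}
Let $R=l=1$ and $z=2\nu-w$. Then $z\le2\nu$ in $B_1$, $T(z_+;1/4)\le C\nu^{p-1}$, and $z_-\ge\frac12$ on $\{w\ge1\}$. The second term in Lemma \ref{cacc} gives $\sigma\int_{B_{1/2}}z_+\le C\nu^p$, so $\int_{B_{1/2}}z_+^p\le C\sigma^{-1}\nu^{2p-1}$. For small $\nu$, Lemma \ref{DG}(a) gives $z\le\nu$ in $B_{1/4}$.
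\end{proof}

Consequently, \emph{bounds for $|w|$ and $|\cL w|$ in a ball, and for the tail, give interior H\"older and $W^{s,p}$ bounds}. The latter come from Lemma \ref{cacc}. For the former, set $w=0$ outside the ball, which changes $\cL w$ in the interior by a bounded function. Rescale about an interior point so that $|w|\le\frac12$ and $|\cL w|$ is small in $B_1$. Lemma \ref{growth} with $\sigma=\frac12$ then produces, by induction, nested intervals of length $4^{-j\alpha}$ containing the values of $w$ on $B_{4^{-j}}$. Indeed, the normalised tail at each step is at most $C\sum_{i\ge1}(4^{i\alpha}-1)^{p-1}4^{-isp}$, which is small for small $\alpha>0$.

\section{Proof of Theorem \ref{T1}}\label{S3}

If (iii) holds, then $u\in L^q(\bG)$, and (i) follows from H\"older's inequality and \eqref{sob}. We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Constants may now depend on $u$.

\subsection{Finiteness of the energy}
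Assume (i). With balls centred at $e$, set
\[
I(\rho)=\int_{B_\rho}u^q,\qquad \Theta(\rho)=1+\rho^\kappa\int_{|h|>\rho}\frac{u^{p-1}}{|h|^{Q+sp}}\,dh.
\]
Fix a Lipschitz cutoff $\chi$ vanishing on $B_{R_0+1}$ and equal to $1$ outside $B_{R_0+2}$. Let $R_0+2\le\rho\le r<R\le2\rho$, and take $\eta$ as in Lemma \ref{cacc}. Applying \eqref{form} to $\chi\eta u=\eta u-(1-\chi)u$, we get
\[
\cE(u,\eta^pu)\le\int\eta^pu^q\le\theta'\cE(\eta u)+C
\]
for a fixed $\theta'\in(\theta,1)$. Lemma \ref{cacc} with $\ve<1-\theta'$ and H\"older's inequality give
\begin{equation}\label{en}
I(r)+\cE(\eta u)\le C+C\Big(\frac\rho{R-r}\Big)^{Q+sp}\big(I(R)^{p/q}+\Theta(\rho)I(R)^{1/q}\big).
\end{equation}
By Young's inequality, $I(r)\le\frac12I(R)+C(\frac\rho{R-r})^{C}\Theta(\rho)^{q/(q-1)}$. The usual iteration over the radii \cite[Lemma 6.1]{Gi} yields $I(\rho)\le C\Theta(\rho)^{q/(q-1)}$. H\"older's inequality on dyadic annuli now gives
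\[
\Theta(\rho)\le1+C\sum_{j\ge1}2^{-j\kappa}I(2^j\rho)^{\frac{p-1}q}\le C\sum_{j\ge1}2^{-j\kappa}\Theta(2^j\rho)^\alpha,\qquad\alpha=\frac{p-1}{q-1}<1.
\]
Hence the numbers $a_i=\sup_{\rho\ge R_0+2}\rho^{-\kappa\alpha^i}\Theta(\rho)$ satisfy $a_{i+1}\le Ca_i^\alpha$. As $u\in\cW(\bG)$, we have $a_0<\infty$. So $(a_i)$ is bounded, and therefore $\Theta$ and $I$ are bounded. By \eqref{en} and Fatou's lemma, (ii) holds.

\subsection{Lorentz space regularity}
Assume (ii), and let $E_j=\cE(\min\{u,2^{-j}\})$. By dominated convergence $E_j\to0$. Testing with $\min\{u,2^{-j}\}$ and using \eqref{sob}, we find
\[
2^jE_j\le2^j\int_{\{u\le2^{-j}\}}u^q+\int_{\{u>2^{-j}\}}u^{q-1}\le C+C\sum_{i=0}^j2^i\|\min\{u,2^{-i}\}\|_q^q\le C+C\sum_{i=0}^jE_i^{\frac qp-1}\,2^iE_i.
\]
The discrete Gronwall inequality gives $2^jE_j\le C\exp(C\sum_{i<j}E_i^{q/p-1})=\ee^{o(j)}$. Thus $E_j$ decays geometrically, the sum in the exponent is bounded, and $E_j\le C2^{-j}$. Since $q-q/p=Q/\gamma$, inequality \eqref{sob} and $u\in L^q(\bG)$ imply
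\begin{equation}\label{weak}
|\{u>t\}|\le Ct^{-Q/\gamma},\qquad t>0.
\end{equation}

\subsection{Conclusion of the proof}\label{concl}
As $R\to0$ we have $\Sigma(g,R)\to0$ uniformly in $g$, so $u$ is bounded by \eqref{sup}. Also $\limsup_{|g|\to\infty}\Sigma(g,\sigma|g|)\le C\sigma^\kappa$. Hence, for a small fixed $\sigma$, \eqref{sup} holds with $R=\sigma|g|$ for all large $|g|$. Since $p-1<Q/\gamma$, \eqref{weak} gives on every ball
\[
\fint_{B_R(g)}u^{p-1}+T(u;g,R/2)\le CR^{-\gamma(p-1)}.
\]
Let $\gamma_i=\gamma(1-p^{-i})$ and $a_i=\sup(1+|g|)^{\gamma_i}u$. Writing $u^p=u\cdot u^{p-1}$ in \eqref{sup}, we obtain $a_{i+1}\le C(1+a_i^{1/p})$, with $C$ independent of $i$. As $a_0<\infty$, the sequence is bounded, and (iii) follows.\qed

\section{Proof of Theorem \ref{T2}}\label{S4}

The function $\Psi\ge0$ is the minimiser of $\frac1p\cE(w)-\fint_{B_1}w$. It satisfies $\cE(\min\{\Psi,t\})\le t$, hence \eqref{weak}. By Lemma \ref{DG}(a) it is bounded, and it satisfies \eqref{sup} on balls disjoint from $B_1$. The argument of Section \ref{concl} gives $\Psi\le C(1+|g|)^{-\gamma}$.

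\subsection{Flux and rescalings}
Let $\mathcal A$ be the class of $w\in\cW(\bG\setminus\{e\})$ such that, for some $R_1\ge1$ and $\alpha>0$,
\[
|w|\le C|g|^{-\gamma}\quad\text{and}\quad|\cL w|\le C|g|^{-Q-\alpha}\qquad\text{in }\{|g|>R_1\}.
\]
Let $\psi_R=\min\{1,(2-|g|/R)_+\}$. The flux $m(w)=\lim_{R\to\infty}\cE(w,\psi_R)$ exists because $\cL w$ is integrable near infinity. Clearly $\Psi\in\mathcal A$ and $m(\Psi)=1$.

Put $w^R=R^\gamma w\circ\delta_R$, and let $\mu_R$ correspond to the kernel $R^{Q+sp}K(\delta_Rg,\delta_Rh)$. We have $\int_{B_\rho}|w^R|^{p-1}\le C\rho^{sp}$ for $\rho\ge1/R$. By Section \ref{S2}, for large $R$ the $w^R$ satisfy uniform H\"older and $W^{s,p}$ bounds on compact subsets of $\bG\setminus\{e\}$. So every sequence $R_j\to\infty$ has a subsequence along which $w^{R_j}\to w_\infty$ locally uniformly there. If $\phi$ is Lipschitz, compactly supported and constant near $e$, then
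\begin{equation}\label{L1}
J(Dw^{R_j})D\phi\to J(Dw_\infty)D\phi\qquad\text{in }L^1(\mu).
\end{equation}
To see this, note that the pairs with a point in $B_\rho$ or outside $B_{1/\rho}$ contribute little when $\rho$ is small, by the bounds on $w^R$. The pairs with $|g^{-1}h|<\rho$ contribute $O(\rho^{1-s})$, by H\"older's inequality and the $W^{s,p}$ bound. On the remaining pairs the convergence is uniform.

Since $\gamma(p-1)=Q-sp$, scaling and \eqref{L1} give
\begin{equation}\label{flux}
\limsup_{R\to\infty}\iint|Dw|^{p-1}|D\psi_R|\,d\mu<\infty,\qquad m(w)=\lim_{j\to\infty}\iint J(Dw_\infty)D\psi_1\,d\mu_{R_j}.
\end{equation}
In particular no limit $\Psi_\infty$ vanishes identically. Lemma \ref{growth}, applied in large balls to the supersolutions $\Psi^{R_j}$, shows that $\Psi_\infty>0$ everywhere. It also gives $\Psi>0$. Therefore $\Psi\ge c(1+|g|)^{-\gamma}$.

\subsection{A ratio limit theorem}

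\begin{prop}\label{ratio}
If $w\in\mathcal A$, then $w/\Psi\to J^{-1}(m(w))$ at infinity.
\end{prop}

\begin{proof}
Fix $t\in\R$, and set $z=w-t\Psi$ and $\Xi=J(Dw)-J(tD\Psi)$. Then $\Xi$ has the sign of $Dz$. Let $\chi=\psi_R-\psi_{2R_1}$ with $R$ large, and $Z=\min\{z_+/\ve,1\}$. The two equations give $\iint\Xi\,D(\chi Z)\,d\mu=\int\chi Z\,\cL w\le C$. Now
\[
D(\chi Z)=\chi(g)DZ+Z(h)D\chi,
\]
and by \eqref{flux} the second term contributes an amount bounded independently of $R$ and $\ve$. Since $\Xi\,DZ\ge0$, letting $\ve\to0$ and $R\to\infty$ gives, by Fatou's lemma,
\begin{equation}\label{kato}
\iint_{\{|g|,|h|>4R_1,\ z(g)>0>z(h)\}}\Xi\,d\mu<\infty.
\end{equation}

Take limits $w_\infty,\Psi_\infty$ along a common sequence $R_j$. Suppose that $w_\infty-t\Psi_\infty$ is positive on a closed ball $B$ and negative on a closed ball $B'$, both avoiding $e$. By scale invariance, the set $\delta_{R_j}B\times\delta_{R_j}B'$ contributes at least a fixed positive amount to \eqref{kato} for all large $j$. These sets go to infinity, which is a contradiction.

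Thus $w_\infty-t\Psi_\infty$ changes sign for no $t$, and so $w_\infty=c\,\Psi_\infty$ for a constant $c$. By \eqref{flux}, $m(w)=J(c)$. Hence $c$ does not depend on the sequence, and the claim follows.
\end{proof}

\subsection{Conclusion of the proof}
Test the equation for $u$ with $\phi\min\{u_+/\ve,1\}$, where $0\le\phi\in C_0^\infty(\bG)$. The integrand is at least $-|Du|^{p-1}|D\phi|$, and its limit as $\ve\to0$ is at least $J(Du_+)D\phi$. By Fatou's lemma $\cL u_+\le u_+^{q-1}$, and the same holds for $u_-$. Theorem \ref{T1} gives $|u|\le C(1+|g|)^{-\gamma}$, so $u$ is continuous. Since $\gamma(q-1)>Q$, we have $u\in\mathcal A$ and $m(u)=\int|u|^{q-2}u$. Proposition \ref{ratio} gives \eqref{limit}.

If $K$ is homogeneous, each $\Psi^\la$ lies in $\mathcal A$ and has flux $1$. Thus $\Psi^\la/\Psi\to1$, and any limit $\Gamma=\Psi_\infty$ is homogeneous of degree $-\gamma$. By \eqref{L1}, $\cE(\Gamma,\phi)=\phi(e)$. Conversely, any $\Gamma$ as in the statement lies in $\mathcal A$ and has flux $1$, so $\Gamma/\Psi\to1$. By homogeneity this determines $\Gamma$.\qed

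\section{Proof of Theorem \ref{T3}}\label{S5}

Here $p=2$ and $s$ is fixed. We shall choose three large integers $n$, $k$ and $N$, in this order.

\subsection{The group and its quotients}
Let $\bG=\R\times(\R^k)^3$, with points $(a,v)=(a,v_0,v_1,v_2)$. With $Xv=(0,v_0,v_1)$, define
\[
(a,v)(a',v')=(a+a',\ee^{-a'X/2}v+\ee^{aX/2}v'),\qquad\delta_\la(a,v)=(\la^na,\la v_0,\la^{n+1}v_1,\la^{2n+1}v_2).
\]
This is a homogeneous group of step three, with $(a,v)^{-1}=(-a,-v)$ and $Q=n+3k(n+1)$. We put
\[
Q'=Q-k,\qquad\beta=2s/Q'.
\]

For $N$ even or $N=\infty$, let $|\cdot|_N$ be the homogeneous gauge with unit ball $\|(|a|,|v_0|,|v_1|,|v_2|)\|_{\ell^N}\le1$. It is symmetric. For even $N$ it is smooth off $e$, by the implicit function theorem. As in \cite{HS}, the triangle inequality follows if $g''=\delta_\la g\,\delta_{\la'}g'$ lies in the unit ball whenever $g,g'$ do and $\la+\la'=1$. Let $\varrho(g)=\|(|a|,|v_1|,|v_2|)\|_{\ell^N}$. For $n\ge2$ the nonlinear terms in $g''$ have total length at most $\la\la'(|a|+|a'|)$. Hence
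\[
\varrho(g'')\le\la^2\varrho(g)+\la'^2\varrho(g')+\la\la'\big(\varrho(g)+\varrho(g')\big)=\la\varrho(g)+\la'\varrho(g').
\]
Since $v_0''=\la v_0+\la'v_0'$, Minkowski's inequality gives the claim. Note that $|\cdot|_N/|\cdot|_\infty\to1$ uniformly as $N\to\infty$.

For $t\ge0$, let $M_t$ be $\R\times\R^k\times\R^k$ with the right action
\[
(x,y_1,y_2)\cdot(a,v)=\big(x+a,\ y_1+v_1+\xi v_0,\ y_2+v_2+\xi v_1+\tfrac12(\xi^2-t)v_0\big),\qquad\xi=x+\tfrac a2.
\]
This is an action because the increment of $y$ is a fixed linear function of $\ee^{\xi X}v$. It is transitive and preserves Lebesgue measure. Define $A_rw(z)=\fint_{|h|_\infty<r}w(z\cdot h)\,dh$ and
\begin{equation}\label{F}
\cF(w)=2s\int_0^\infty\langle w-A_rw,w\rangle\frac{dr}{r^{1+2s}}=c\int_\bG\|w(\,\cdot\,h)-w\|_2^2\,\frac{dh}{|h|_\infty^{Q+2s}}.
\end{equation}
The last expression makes sense for every measurable $w$. It is invariant under the diagonal action of $O(k)$ on $(y_1,y_2)$. The Faber--Krahn profile of $M_t$ is the nonincreasing function
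\[
\Lambda_t(m)=\inf\{\cF(w):\|w\|_2=1,\ |\{w\ne0\}|\le m\}.
\]
The map $(x,y_1,y_2)\mapsto(\la^nx,\la^{n+1}y_1,\la^{2n+1}y_2)$ carries the action of $h$ on $M_t$ to that of $\delta_\la h$ on $M_{\la^{2n}t}$. Therefore
\begin{equation}\label{scale}
\Lambda_t(\la^{Q'}m)=\la^{-2s}\Lambda_{\la^{-2n}t}(m).
\end{equation}
Let $\omega_k$ be the volume of the unit ball of $\R^k$. Integrating first in $(v_1,v_2)$, we see that
\begin{equation}\label{Ar}
\text{the integral kernel of $A_r$ is at most }\tfrac12\omega_k^{-2}r^{-Q'}.
\end{equation}
Integrating first in $(v_0,v_2)$ instead, it is at most $C(r,n,k)|x|^{-k}$ for large $|x|$. Keeping only the radii with $\omega_k^2r^{Q'}\ge m$ in \eqref{F}, we get from \eqref{Ar}
\begin{equation}\label{crude}
\Lambda_t(m)\ge\tfrac12(m/\omega_k^2)^{-\beta}.
\end{equation}

\subsection{A one-dimensional problem}
The following forms will arise from a Fourier transform in $y$. For a pair $\tau=(\tau_1,\tau_2)$ of Euclidean vectors, let $|\tau|=\max|\tau_i|$ and $\Delta(\tau)=|\tau_1\wedge\tau_2|$. Set
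\[
P(x)=\tau_1x+\tfrac12\tau_2(x^2-t),\qquad W_r=\tfrac1n\big(r^2|P|^2+r^{2n+2}|P'|^2+r^{4n+2}|P''|^2\big).
\]
For $\phi\in L^2(\R)$ with $\|\phi\|_2=1$, define
\[
\cB_r=\int_\R\fint_{|a|<r^n}\phi(x+\tfrac a2)\overline{\phi(x-\tfrac a2)}\,\ee^{-W_r(x)}\,da\,dx,\qquad E_\ve(\phi,\tau,t)=2s\int_\ve^\infty(1-\cB_r)\frac{dr}{r^{1+2s}}.
\]
These depend on $\tau$ only through its Gram matrix. The identity $|P'|^2-2P\cdot P''=|\tau_1|^2+t|\tau_2|^2$ gives
\begin{equation}\label{cas}
nW_r\ge\max\{r^{2n+2}|\tau_1|^2,\ r^{4n+2}|\tau_2|^2\}.
\end{equation}
The next lemma is the key step. It says that small values of $t$ are not optimal.

\begin{lemma}\label{1D}
There are $c_0>0$, $0<t_1<t_0/2$, a pair $\tau^0$ with $\Delta_0=\Delta(\tau^0)>1$, and $0\le\phi_0\in C_0^\infty(\R)$ with $\|\phi_0\|_2=1$, all independent of $n$, with the following properties. The number $\ell=E_0(\phi_0,\tau^0,t_0)$ tends to $1$ as $n\to\infty$. For all large $n$,
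\begin{equation}\label{gain}
E_{1/n}(\phi,\tau,t)\ge\Big(1+\frac{c_0}n\Big)\ell\qquad\text{whenever }\|\phi\|_2=1,\ \ \Delta(\tau)\ge1,\ \ 0\le t\le t_1.
\end{equation}
\end{lemma}

\begin{proof}
We may take $\phi\ge0$ and $\tau_i\in\R^2$. Write $E_\ve=1+\frac{2s}n(I_\ve^+-I^-)$, where
\[
I_\ve^+=n\int_\ve^1(1-\cB_r)\frac{dr}{r^{1+2s}},\qquad I^-=n\int_1^\infty\cB_r\frac{dr}{r^{1+2s}}.
\]
Put $\rho=r^n$, so that $n\,dr/r=d\rho/\rho$. Define
\begin{gather*}
C_\phi(\rho)=\int_\R\fint_{|a|<\rho}\phi(x+a)\phi(x)\,da\,dx=\int_\R\frac{\sin\rho\xi}{\rho\xi}|\hat\phi(\xi)|^2d\xi,\\
\mathcal H(\phi,\tau,t)=\int_0^\infty\big(\mathbf 1_{\{\rho<1\}}-C_\phi(\rho)\big)\frac{d\rho}\rho+\frac1{2-2s}\int_\R|P|^2\phi^2.
\end{gather*}

\emph{Step 1: for fixed $\tau$, $t$ and $\phi\in C_0^\infty$, we have $I_0^+-I^-\to\mathcal H(\phi,\tau,t)$ as $n\to\infty$.} Write $\cB_r=C_\phi(\rho)-d_r$. For $r<1$ we have $1-C_\phi\le C\rho^2$, $0\le nd_r\le Cr^2$ and $nd_r\to r^2\int|P|^2\phi^2$. For $r>1$ we have $0\le d_r\le C_\phi\le C/\rho$ and $d_r\le C\rho^5/n$. Dominated convergence gives the claim.

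\emph{Step 2: compactness.} Let $I^+=I^+_{1/n}$. Let $I_*$ be the lower limit, as $n\to\infty$ and $t\to0$ with $t\ge0$, of the infimum of $I^+-I^-$ over $\phi$ and over $\Delta(\tau)\ge1$. By Step 1, $I_*<\infty$. Take a sequence of quadruples $(n,t,\phi,\tau)$ realising $I_*$. We omit its index.

We have $\cB_r\le C_\phi(\rho)$ and, by the arithmetic-geometric mean inequality,
\begin{equation}\label{pot}
1-\cB_r\ge\int_\R\phi(x)^2\fint_{|a|<r^n}\big(1-\ee^{-W_r(x+a/2)}\big)\,da\,dx.
\end{equation}
Taylor's formula gives $r^2|P(x)|^2\le2nW_r(x+a/2)$ for $|a|<r^n$. Integrating \eqref{pot} over $\frac12<r<1$, we get
\begin{equation}\label{mom}
\int\min\{|P|^2,n\}\phi^2\le CI^+.
\end{equation}

Next, $|\{|P|\le R\}|\le C\min\{R/|\tau_1|,(R/|\tau_2|)^{1/2}\}$. The second bound follows by projecting $P$ on $\tau_2$. For the first, the component $f$ of $P$ along $\tau_1$ satisfies $f'^2-2ff''\ge|\tau_1|^2$. So either $|f''|\ge|\tau_1|^2/(4R)$, or $|f'|\ge|\tau_1|/2$ on $\{|f|\le R\}$, and either case gives the bound. Note that $|\tau|\ge1$. Splitting $\phi$ according to whether $|P|\le R$, and using \eqref{mom}, we obtain
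\begin{equation}\label{Cphi}
C_\phi(\rho)\le C\Big(\frac R{\rho|\tau|^{1/2}}+\frac{\sqrt{I^+}}R\Big),\qquad1\le R\le\sqrt n.
\end{equation}
For $1\le\rho\le n$ take $R=\sqrt\rho$. For $\rho>n$, \eqref{cas} gives $\cB_r\le\ee^{-\rho}$. Thus
\begin{equation}\label{dom}
\cB_r\le C(1+\sqrt{I^+})\rho^{-1/2},\qquad\rho\ge1.
\end{equation}
It follows that $I^-\le C(1+\sqrt{I^+})$, so $I^+$ is bounded along the sequence.

Let $r_n=1-n^{-1/2}$ and $\rho_n=r_n^n\to0$. Then
\begin{equation}\label{split}
I^+\ge\int_{\rho_n}^1(1-C_\phi(\rho))\frac{d\rho}\rho+n\int_{1/n}^{r_n}(1-\cB_r)\frac{dr}{r^{1+2s}}.
\end{equation}
If $|\tau|\to\infty$ along a subsequence, \eqref{Cphi} would give $C_\phi(\rho)\to0$ for every $\rho$, and the first integral would diverge. So we may assume $\tau\to\tau^*$, with $\Delta(\tau^*)\ge1$. Now \eqref{mom} shows that the measures $\phi^2dx$ are tight. The first integral in \eqref{split} gives $\limsup\int_{|\xi|>R}|\hat\phi|^2\le C/\log R$ for large $R$. Hence, along a subsequence, $\phi\to\phi_*$ in $L^2$ and almost everywhere. We apply Fatou's lemma to \eqref{split}, using \eqref{pot} in the second term. To $I^-$ we apply the reverse Fatou lemma, using \eqref{dom} and $\cB_r\le C_\phi$. This yields
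\[
\mathcal H(\phi_*,\tau^*,0)\le I_*,\qquad\int x^4\phi_*^2+\int\log(2+|\xi|)|\hat\phi_*|^2<\infty.
\]

\emph{Step 3: a strict improvement.} Let $\bar x$ and $t_0>0$ be the mean and variance of $\phi_*^2dx$. Let $P_*=\tau_1^*x+\frac12\tau_2^*x^2$ and $\bar P=\int P_*\phi_*^2$. Since $\tau_1^*,\tau_2^*$ are independent and $\int x^2\phi_*^2>0$, we have $\bar P\ne0$. Moreover
\[
P_*(x+\bar x)-\bar P=(\tau_1^*+\bar x\tau_2^*)x+\tfrac12\tau_2^*(x^2-t_0).
\]
With $\tau'=(\tau_1^*+\bar x\tau_2^*,\tau_2^*)$ we therefore have $\Delta(\tau')\ge1$ and
\[
\mathcal H(\phi_*(\cdot+\bar x),\tau',t_0)=\mathcal H(\phi_*,\tau^*,0)-\frac{|\bar P|^2}{2-2s}<I_*.
\]
The functional $\mathcal H$ is continuous in $\tau$, and in $\phi$ for the norm defined by the two integrals at the end of Step 2. Mollify, cut off and normalise $\phi_*(\cdot+\bar x)$, and multiply $\tau'$ by a number slightly larger than $1$. This gives $\phi_0$ and $\tau^0$ with $\mathcal H(\phi_0,\tau^0,t_0)<I_*$. Step 1 and the definition of $I_*$ complete the proof.
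\end{proof}

\subsection{A Faber--Krahn inequality}
Fix $n$ large. From now on $o(1)$ refers to $k\to\infty$. Let
\[
m_0=\Big(\frac{\pi\ee n}{4\Delta_0}\Big)^k,\qquad w_0(x,y)=\phi_0(x)\exp\Big(-\frac2n\sum_{i,j=1}^2(\tau_i^0\cdot\tau_j^0)\,y_i\cdot y_j\Big).
\]
A Gaussian integral gives
\begin{equation}\label{norms}
\|w_0\|_\rho=\|\phi_0\|_\rho\,m_0^{1/\rho}\ee^{k\vartheta(\rho)},\qquad\vartheta(\rho)=\frac1\rho\log\frac2{\ee\rho},\qquad\vartheta'(2)=0.
\end{equation}

\begin{lemma}\label{FK}
On $M_{t_0}$ we have $\cF(w_0)=(\ell+o(1))\|w_0\|_2^2$. Moreover $\Lambda_t(m_0)\ge(1+c_0/n)\ell-o(1)$, uniformly for $0\le t\le t_1$.
\end{lemma}

\begin{proof}
Let $\hat w(x,\tau)=c\int\ee^{-i\sqrt{2k/n}\,\tau\cdot y}w(x,y)\,dy$, normalised to be unitary. Then $\langle A_rw,w\rangle$ is the integral over $\tau$ of the quadratic form $\cB_r$ at $\hat w(\cdot,\tau)$, with $\ee^{-W_r}$ replaced by
\[
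\prod_{j=0}^2\chi_k\big(n^{-1/2}r^{jn+1}|P^{(j)}|\big),\qquad\chi_k(\sigma)=\fint_{\{v\in\R^k:|v|<1\}}\cos(\sqrt{2k}\,\sigma\,v\cdot e_1)\,dv.
\]
We have $|\chi_k|\le1$ and $1-\chi_k(\sigma)\le\sigma^2$. The density of $\sqrt k\,v\cdot e_1$ converges in $L^1$ to the standard Gaussian, so $\chi_k(\sigma)\to\ee^{-\sigma^2}$ uniformly on $\R$. Thus the replacement changes $\cB_r$ by $o(1)$ in norm, uniformly in $r,\tau,t$.

The function $\hat w_0$ is $\phi_0(x)$ times a Gaussian in $\tau$. Under the normalised square of this Gaussian, the Gram matrix of $\tau$ converges in mean to that of $\tau^0$, by the law of large numbers. For $r<1$ the fibre of $\langle w_0-A_rw_0,w_0\rangle$, normalised, is at most $Cr^2(1+|\tau|^2)$. Dominated convergence gives the first assertion.

For the second, let $\|w\|_2=1$ and $|\{w\ne0\}|\le m_0$. We may assume $\cF(w)\le2$. By \eqref{cas} there is $R=R(n)$ such that $E_{1/n}\ge n^{2s}/2\ge2$ for $|\tau|>R$. Let $\Omega=\{|\tau|\le R,\ \Delta(\tau)<1\}$. In \eqref{F} discard the nonnegative contributions of $r<1/n$ and of $\tau\in\Omega$. By \eqref{gain}, it then suffices to show that
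\begin{equation}\label{unc}
\int_\R\int_\Omega|\hat w|^2\,d\tau\,dx=o(1).
\end{equation}

Let $\psi(x)=\|w(x,\cdot)\|_2$. Since $\langle A_rw,w\rangle\le C_\psi(r^n)$, the function $\psi$ is bounded in $H^{s/n}(\R)$ independently of $k$. The set $Z$ of those $x$ for which $S_x=\{y:w(x,y)\ne0\}$ has measure greater than $km_0$ satisfies $|Z|\le1/k$. By Sobolev embedding, $\int_Z\psi^2=o(1)$.

For $x\notin Z$ we use Beckner's sharp Hausdorff--Young inequality \cite{Be}. For the transform $\tilde f(\zeta)=\int_{\R^{2k}}\ee^{-2\pi i\zeta\cdot y}f\,dy$ and $1<\rho<2$, it states that
\[
\|\tilde f\|_{\rho'}\le\big(\rho^{1/\rho}/\rho'^{\,1/\rho'}\big)^k\|f\|_\rho.
\]
In the variable $\zeta$ the set $\Omega$ becomes $\Omega'=(2\pi)^{-1}\sqrt{2k/n}\,\Omega$. Since
\[
|\Omega|\le\int_{|\tau_1|\le R}2R\,\omega_{k-1}|\tau_1|^{1-k}d\tau_1=2R^2k\,\omega_k\omega_{k-1},\qquad\omega_k^{2/k}\sim\frac{2\pi\ee}k,
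\]
we have $(|S_x||\Omega'|)^{1/k}\le\ee^2/(4\Delta_0)+o(1)$. With $\sigma=\frac1\rho-\frac12$ and $f=w(x,\cdot)$, H\"older's inequality gives
\[
\|\tilde f\|_{L^2(\Omega')}\le\Big[\frac{\rho^{1/\rho}}{\rho'^{\,1/\rho'}}\Big(\frac{\ee^2}{4\Delta_0}+o(1)\Big)^\sigma\Big]^k\psi(x).
\]
The logarithm of the bracket is $-\sigma\log\Delta_0+O(\sigma^2)+o(1)$. It is negative for a small fixed $\sigma$, and \eqref{unc} follows.
\end{proof}

We now work on $M=M_{t_0}$ and renormalise. Set
\[
\ve_0=\frac{c_0}{3n},\qquad b=2-\frac1n,\qquad\la_1=(t_0/t_1)^{\frac1{2n}},\qquad m_1=\la_1^{Q'}m_0.
\]
Divide the measure of $M$ by $m_1$, and multiply $\cF$ by $(1-\ve_0)\la_1^{2s}/\ell$. Let $\Lambda$ be the resulting profile. By \eqref{scale} and Lemma \ref{FK},
\[
\Lambda(m)\ge\big((1-\ve_0)(1+3\ve_0)-o(1)\big)m^{-\beta}\qquad\text{for }m\ge1.
\]
By \eqref{crude}, $\Lambda(m)\ge c(n)k^{-2s/(3n+2)}m^{-\beta}$ for all $m$. Since $q-2=O(1/k)$, Lemma \ref{FK} and \eqref{norms} give
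\begin{gather*}
\frac{\cF(w_0)}{\|w_0\|_q^2}=(1-\ve_0+o(1))\la_1^{2sk/Q}=1-\ve_0+O(n^{-2})+o(1),\\
\frac1k\log\frac{\|w_0\|_b}{\|w_0\|_q}=\vartheta(b)-\vartheta(2)-\Big(\frac1b-\frac12\Big)\frac{Q'}k\log\la_1+o(1)\le O(n^{-2})-\frac{\log2}{4n}+o(1).
\end{gather*}
Hence, for $n$ large and all large $k$,
\begin{gather}
\Lambda(m)\ge(1+\ve_0)\min\{1,m^{-\beta}\},\qquad\Lambda(m)\ge k^{-1}m^{-\beta}\qquad(m>0),\label{prof}\\
\cF(w_0)<\|w_0\|_q^2,\qquad\|w_0\|_b<\|w_0\|_q.\label{test}
\end{gather}
All of these hold with room to spare. They therefore persist when $|h|_\infty$ is replaced by $|h|_N$ in the last expression of \eqref{F}, with $N=N(k)$ even and large. We make this replacement, keep the same averages $A_r$, and equip $\bG$ with $|\cdot|_N$.

\subsection{A solution on the quotient}
We use a slicing argument in the spirit of \cite{BCLS}. If $f\ge0$ and $|\{f>\sigma\}|<\infty$ for all $\sigma>0$, then
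\begin{equation}\label{slice}
\cF(f)\ge\Big(1-\frac2{\log k}\Big)\int_{\{f>0\}}f(z)^2\,\Lambda\big(|\{f>f(z)/k\}|\big)\,dz.
\end{equation}
Indeed, let $\sigma_j=k^{j+\theta}$ and $f_j=\min\{(f-\sigma_j)_+,\sigma_{j+1}-\sigma_j\}$ for $j\in\mathbb Z$. Between any two points the increments of the $f_j$ have the same sign. So
\[
\cF(f)\ge\sum_j\cF(f_j)\ge\sum_j\Lambda(|\{f>\sigma_j\}|)\int_{\{\sigma_j<f\le\sigma_{j+1}\}}(f-\sigma_j)^2.
\]
On the last set $\sigma_j\ge f/k$. Averaging over $\theta\in(0,1)$ and using $\int_0^1(1-k^{-\theta})^2d\theta\ge1-2/\log k$ gives \eqref{slice}.

Choose $\Phi\in C^1(\R)$ with $\Phi=0$ on $(-\infty,0]$, $0\le\Phi'\le k^{-1/2}$ and $\Phi(\sigma)\ge k^{-1/2}(\sigma-1)$. We minimise
\[
\mathcal P(w)=\log\cF(w)+2\Phi(\log\|w\|_b)
\]
among $O(k)$-invariant $w\in L^b\cap L^q(M)$ with $\|w\|_q=1$. By \eqref{test} the infimum is negative. It suffices to consider $w\ge0$ with $\mathcal P(w)<0$, so that $\cF(w)<1$.

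\emph{Step 1: a priori bounds.} Let $Y=\int w^b$. Chebyshev's inequality gives $|\{w>\sigma\}|\le\min\{Y\sigma^{-b},\sigma^{-q}\}$. By \eqref{slice} and the second bound in \eqref{prof},
\[
\int w^{2+b\beta}\le2kY^\beta\cF(w),\qquad\int w^{2+q\beta}\le2k\,\cF(w).
\]
Since $b\le2Q'/Q$ and $Q'<Q$, we have
\begin{equation}\label{exps}
b\beta\le q-2<q\beta.
\end{equation}
Hence $1=\int w^q\le2k(1+Y^\beta)\cF(w)$. As $\beta=O(1/k)$, it follows that $\mathcal P$ is bounded below and that $\log Y\le C\sqrt k\log k$. In particular
\begin{equation}\label{Y}
(k^4Y)^\beta\le1+o(1).
\end{equation}

\emph{Step 2: existence of a minimiser.} Here $k$ is fixed. A minimising sequence $w_j$ is bounded in $L^b\cap L^{2+q\beta}$ and in energy. Let $w$ be a weak limit of a subsequence, and $f_j=w_j-w$. We claim that $A_rf_j\to0$ uniformly, for each $r>0$.

For large $|x|$ the kernel of $A_r$ is small, so $|A_rf_j|\le(A_rf_j^2)^{1/2}$ is small uniformly in $j$. For bounded $x$ the kernel is bounded and supported in a Euclidean ball of fixed radius about $(x,y)$. As $|y|\to\infty$, this ball has arbitrarily many disjoint images under $O(k)$. By invariance of $f_j$, $A_rf_j$ is again uniformly small. Finally, with $o=(0,0,0)$, the number $A_rf_j(o\cdot g)$ is the average of $h\mapsto f_j(o\cdot h)$ over a ball of radius $r$ centred at $g$. By \eqref{Ar} these functions tend weakly to $0$ in $L^2_{loc}(\bG)$. This gives uniform convergence on compact sets, and proves the claim.

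Now $\|A_rf_j\|_2^2\le\|A_rf_j\|_\infty^{2-b}\|f_j\|_b^b\to0$, while $\|f_j-A_rf_j\|_2^2\le Cr^{2s}\cF(f_j)$. Thus $f_j\to0$ in $L^2$, and in $L^q$ by interpolation and \eqref{exps}. By Fatou's lemma, $w$ is a minimiser. With $S=\cF(w)\in(0,1)$ and $\nu=\Phi'(\log\|w\|_b)\in[0,k^{-1/2}]$, it satisfies
\begin{equation}\label{EL}
\cF(w,\zeta)=S\int_M\big((1+\nu)w^{q-1}-\nu Y^{-1}w^{b-1}\big)\zeta
\end{equation}
for all invariant $\zeta\in L^b\cap L^q$ of finite energy. Averaging over $O(k)$ removes the restriction to invariant $\zeta$.

\emph{Step 3: the penalty is inactive.} Let $\alpha=b-(q-2)\in(1,2)$. Take $\zeta=\min\{w^{\alpha-1},jw\}$ in \eqref{EL}, drop the negative term, and let $j\to\infty$. For $\sigma,\sigma'\ge0$, the Cauchy--Schwarz inequality gives
\[
(\sigma-\sigma')(\sigma^{\alpha-1}-\sigma'^{\,\alpha-1})\ge\frac{4(\alpha-1)}{\alpha^2}(\sigma^{\alpha/2}-\sigma'^{\,\alpha/2})^2,
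\]
and the constant is at least $1-n^{-2}$ for large $k$. By Fatou's lemma,
\[
(1-n^{-2})\,\cF(w^{\alpha/2})\le(1+k^{-1/2})\int w^b.
\]
Apply \eqref{slice} to $f=w^{\alpha/2}$, for which $|\{f>f(z)/k\}|\le k^4Yw(z)^{-b}$. The first bound in \eqref{prof}, with \eqref{Y} and \eqref{exps}, gives
\[
\cF(w^{\alpha/2})\ge(1+\ve_0-o(1))\int w^\alpha\min\{1,w^{q-2}\}.
\]
Since $n^{-2}$ is much smaller than $\ve_0$, for large $k$ we obtain
\[
\Big(1+\frac{\ve_0}2\Big)\int\min\{w^\alpha,w^b\}\le\int w^b.
\]
Define $L$ by $L^{q-2}=1+\ve_0/4$, so that $L\to\infty$ as $k\to\infty$. On $\{w\le L\}$ the minimum is at least $w^b/(1+\ve_0/4)$. Therefore
\[
Y\le C(n)\int_{\{w>L\}}w^b\le C(n)L^{b-q}=o(1).
\]
We fix $k$ so large that $Y<1$. Then $\nu=0$, and \eqref{EL} reads $\cF(w,\zeta)=S\int w^{q-1}\zeta$.

\subsection{Conclusion of the proof}
Let $u(g)=w(o\cdot g)$. The map $g=(a,v)\mapsto(o\cdot g,v_0)$ is a diffeomorphism of $\bG$ onto $M\times\R^k$ with constant Jacobian. Integration in $v_0$ thus associates to $\phi\in C_0^\infty(\bG)$ a function $\phi^\flat\in C_0^\infty(M)$ such that
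\[
\int_\bG f(o\cdot g)\phi(g)\,dg=\int_Mf\phi^\flat\qquad\text{for all }f\in L^1_{loc}(M).
\]
Both measures are right invariant, so $\phi\mapsto\phi^\flat$ commutes with right translations. Taking $f=|w(\,\cdot\,h)-w|^2$ shows that $u\in W^{s,2}_{loc}(\bG)$. By \eqref{Ar},
\begin{equation}\label{morrey}
\int_{B_R(g)}u^q\le CR^{Q-Q'}=CR^k\qquad\text{for all }g\in\bG,\ R>0.
\end{equation}
Hence $u\in\cW(\bG)$, and for some $c>0$
\[
\cE(u,\phi)=c\,\cF(w,\phi^\flat)=cS\int_\bG u^{q-1}\phi.
\]
So a positive multiple of $u$, still denoted by $u$, solves \eqref{yam}.

Since $k/q<\kappa$, \eqref{morrey} gives $\Sigma(g,R)\le CR^{k/q}$. By \eqref{sup} with a small fixed $R$, the solution $u$ is bounded. It is then continuous, and it is positive by Lemma \ref{growth}. It is constant on the stabiliser
\[
H=\{(0,v_0,0,\tfrac12t_0v_0):v_0\in\R^k\}
\]
of $o$. It has infinite energy by Theorem \ref{T1}. Finally, testing the equation with $\phi^2/u$ and using $Du\,D(\phi^2/u)\le(D\phi)^2$ gives \eqref{form} with $\theta=1$.\qed

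\end{document}
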